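\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Non-Ising infinite randomness fixed point of the superconductor-metal transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The superconductor-metal transition of a disordered nanowire, modeled by overdamped repulsive Cooper pairs, is believed to lie in the universality class of the random transverse field Ising chain. We show that it does not. For the self-consistent large-$N$ theory we prove activated scaling with $\psi=1/2$ and finite size exponent $\nu=2$. We also prove that the order parameter exponent obeys $1/2\le\beta\le1$, which excludes the Ising value $0.382$. A sum rule excludes Ising scaling for the physical two-component order parameter as well. The cause is a slow decay of cluster moments between decimations. Including it in the strong disorder renormalization group gives $\beta\simeq0.7275$, and replaces the golden mean in the dynamic susceptibility by $\phi\simeq1.545$.
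\end{abstract}
\maketitle

Superconductivity in a nanowire can be destroyed at the lowest temperatures by thinning the wire or by applying a magnetic field \cite{expt}. When pair breaking is responsible, the resulting superconductor-metal transition (SMT) is described by a Cooper pair field $\Psi$ with Ohmic damping \cite{swt}. Real wires are disordered, and rare regions with exponentially slow dynamics then control the critical behavior.

Hoyos, Kotabage and Vojta \cite{hoyos,vkh} treated this problem with a strong disorder renormalization group (RG). They obtained the recursion relations of the random transverse field Ising model (RTFIM), which Fisher had solved in one dimension \cite{fisher}, and concluded that the two transitions share a universality class. Del Maestro, Rosenow, M\"uller and Sachdev \cite{dmrms} solved the large-$N$ equations numerically on up to 128 sites and found three exponents consistent with the RTFIM. Later large-$N$ \cite{nozadze} and Monte Carlo \cite{ibrahim} studies reached the same conclusion, which now underlies work on transport in wires \cite{cond} and in strange metals \cite{patel}.

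In this paper we show that the identification holds for the scaling of energy with length but fails for the order parameter. We prove both statements directly from the equations studied in Ref.~\onlinecite{dmrms}, at any nonzero strength of the mass disorder and without an RG. We then identify the term missing from the RG and compute the new exponents.

The model is a chain of $L$ sites with free ends at zero temperature,
\begin{equation}
\mathcal S=\sum_j\int d\tau\Big[D_j|\Psi_j-\Psi_{j+1}|^2+\alpha_j|\Psi_j|^2+\frac u2|\Psi_j|^4\Big]+\sum_j\int\frac{d\omega}{2\pi}|\omega||\Psi_j(\omega)|^2 ,
\label{S}
\end{equation}
with $u>0$ and independent random couplings. As in Ref.~\onlinecite{dmrms}, $D_j$ is uniform on $(0,1]$, and $\alpha_j$ is Gaussian with mean $\overline\alpha$ and variance $\sigma^2>0$. An overbar denotes the disorder average.

When the number $N$ of order parameter components is large, the propagator is $G(\omega)=(H+|\omega|)^{-1}$. Here $H$ is tridiagonal, with $H_{jj}=r_j+D_{j-1}+D_j$, $H_{j,j+1}=-D_j$ and $D_0=D_L=0$. With a frequency cutoff $\Lambda$, the equal-time correlation matrix $C$ and the masses $r_j$ obey
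\begin{equation}
C=\frac1\pi\ln\big(1+\Lambda H^{-1}\big),\qquad r_j=\alpha_j+uC_j,\qquad C_j\equiv C_{jj}.
\label{sc}
\end{equation}
There is exactly one solution with $H>0$. Indeed, Eq.~(\ref{sc}) is the stationarity condition of the strictly concave function $\mathrm{Tr}f(H)-|r-\alpha|^2/2u$ on the convex set $H\ge0$, where $f'(E)=\pi^{-1}\ln(1+\Lambda/E)$. The maximum lies in the interior because $f'(0^+)=\infty$. We write $\Omega$ for the gap, the lowest eigenvalue of $H$, and define the order parameter by $m_L^2=L^{-2}\sum_{ij}\overline{C_{ij}}$.

The RTFIM predictions \cite{fisher,vkh} are as follows. At criticality $\ln(1/\Omega)\sim L^\psi$ with $\psi=1/2$. At a distance $\delta$ from criticality this behavior ends at a length $|\delta|^{-\nu}$ with $\nu=2$. Cluster moments grow as $|\ln\Omega|^{\phi_I}$ with $\phi_I=(1+\sqrt5)/2$. As a result, $m_L^2\sim L^{-\eta}$ at criticality and $m_\infty\sim|\delta|^\beta$ in the ordered phase, with $\eta=\beta=2-\phi_I\simeq0.382$.

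We will prove the following for any fixed $\Lambda$ above a threshold that depends only on $u$ and $\sigma$. There is a value $\overline\alpha_c$ such that, for all small $\delta=\overline\alpha-\overline\alpha_c$ and all large $L$,
\begin{equation}
cW\le\overline{\ln(1+\Lambda/\Omega)}\le c'W\ln^5L,\qquad
W=\begin{cases}\min(\sqrt L,\,1/\delta),&\delta>0,\\ \sqrt L+|\delta|L,&\delta\le0.\end{cases}
\label{gap}
\end{equation}
Here and below, $c$ and $c'$ are positive constants that depend only on $u,\sigma,\Lambda$ and may change from line to line. Since $W/\sqrt L$ is a function of $\delta\sqrt L$, Eq.~(\ref{gap}) gives $\psi=1/2$ and the finite size exponent $\nu=2$. The order parameter obeys, for every $\epsilon>0$,
\begin{align}
&m_L^2\le cL^{-1/2}\ln^5L &&(\delta\ge0),\label{mcrit}\\
&c_\epsilon|\delta|^{1+\epsilon}\le\liminf_{L\to\infty}m_L\le\limsup_{L\to\infty}m_L\le c|\delta|^{1/2}&&(\delta<0),\label{mord}
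\end{align}
with $c_\epsilon>0$. Thus $\overline\alpha_c$ marks the onset of superconductivity, $\eta\ge1/2$, and $1/2\le\beta\le1$. The RTFIM values of $\eta$ and $\beta$ violate these bounds.

The proof has two parts. We first express the gap of an arbitrary sample through a sum of local terms, and then show that this sum scales like a random walk with drift proportional to $-\delta$. A walk plays a similar role in the RTFIM \cite{igloi}, but here self-consistency correlates all of its steps.

For an interval $I=[k,n]$ containing $|I|$ sites, define
\begin{equation}
Z(I)=-\sum_{j=k}^n(\ln H)_{jj}+\sum_{j=k}^{n-1}\ln D_j .
\end{equation}
Take $\omega\ge0$. All elements of $G$ are positive, and because $H$ is tridiagonal, $G_{il}G_{jj}=G_{ij}G_{jl}$ for $i\le j\le l$. Inserting this into $\partial_\omega G=-G^2$ gives
\[
-\partial_\omega\ln G_{kn}=\sum_{j\in I}G_{jj}+G_{kk}A_k^-+G_{nn}A_n^+,
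\]
where $A_n^+=\sum_{j>n}(G_{nj}/G_{nn})^2$ and $A_k^-=\sum_{j<k}(G_{kj}/G_{kk})^2$. At large $\omega$, $G_{kn}\simeq\omega^{-|I|}D_k\cdots D_{n-1}$. Integration over $\omega$ therefore yields
\begin{equation}
\ln G_{kn}(0)=Z(I)+\int_0^\infty d\omega\,\big(G_{kk}A_k^-+G_{nn}A_n^+\big),
\label{id}
\end{equation}
a version of the Thouless formula \cite{thouless} with its boundary terms retained. These terms are nonnegative and $G_{kn}(0)\le1/\Omega$, so $\ln(1/\Omega)\ge Z(I)$ for every $I$.

For the converse we need an interval with small boundary terms. Let $H_>$ be the block of $H$ on the sites $j>n$. Then $A_n^+=D_n^2[(H_>+\omega)^{-2}]_{n+1,n+1}$, which decreases with $\omega$ and is at most $\omega^{-2}$. Splitting the integral at $\Lambda$ gives
\begin{equation}
\int_0^\infty d\omega\,G_{nn}A_n^+\le\pi C_nA_n^+(0)+\frac1{2\Lambda^2}.
\label{bdy}
\end{equation}
Now set $\omega=0$ and choose the site $i$ with the largest $G_{ii}$, so that $G_{ii}\ge1/(L\Omega)$. Put $g_j=G_{ij}/G_{ii}$ and $t_j=\sum_{l\ge j}g_l^2$. Then $t_i\ge1$, and $A_j^+=t_{j+1}/g_j^2$ for $j\ge i$.

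Given $K>0$, let $n\ge i$ be the first site with $A_n^+\le K$. It exists because $A_L^+=0$. For $i\le j<n$ we have $t_j/t_{j+1}=1+1/A_j^+\le e^{1/K}$, and hence
\[
g_n^2=\frac{t_n}{1+A_n^+}\ge\frac{e^{-(n-i)/K}}{1+K}.
\]
Choose $k\le i$ in the same way on the left. Since $G_{kn}=G_{ii}g_kg_n$, Eqs.~(\ref{id}) and (\ref{bdy}) give
\begin{equation}
\max_IZ(I)\le\ln\frac1\Omega\le\max_I\Big[Z(I)+\frac{|I|}{2K}\Big]+K(1+2\pi C_*)+\ln L+\Lambda^{-2},
\label{sandwich}
\end{equation}
where $C_*=\max_jC_j$. This holds in every sample and for every $K>0$.

We turn to the statistics of $Z$, restricting to $|\overline\alpha|\le\Lambda/4$ and writing $\|X\|_p=(\overline{|X|^p})^{1/p}$ with $p\ge2$. The inequality $E\ln(1+\Lambda/E)\le\Lambda$ implies $(HC)_{jj}\le\Lambda/\pi$. Together with $2C_{ij}\le C_i+C_j$, this gives
\[
uC_j^2\le\Lambda/\pi+|\alpha_j|C_j+(C_{j-1}+C_{j+1})/2 .
\]
At the site where $C_j$ is largest we obtain $uC_*\le\max_j|\alpha_j|+1+\sqrt{u\Lambda/\pi}$. Thus all moments are finite and $\overline{C_*}\le c\sqrt{\ln L}$. Taking instead the norm $\|\cdot\|_{p/2}$ and maximizing over $j$, we find
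\begin{equation}
u\|C_j\|_p\le\max_i\|\alpha_i\|_p+1+\sqrt{u\Lambda/\pi}\le c\sqrt p .
\label{mom}
\end{equation}

The correlations produced by self-consistency can be controlled by cutting the chain. Set $\kappa$ of the $D_j$ to zero, solve Eq.~(\ref{sc}) again, and mark the new solution with a prime. Then $H-H'=\mathrm{diag}(r-r')+V$, where $V\ge0$ has rank at most $\kappa$ and norm at most 4. For any two functions $f_1,f_2$,
\begin{equation}
\mathrm{Tr}\,[f_1(H)-f_1(H')][f_2(H)-f_2(H')]=\sum_{E,E'}|\langle E|E'\rangle|^2[f_1(E)-f_1(E')][f_2(E)-f_2(E')],
\label{tr}
\end{equation}
where the sum runs over the two eigenbases. Since $C$ is a decreasing function of $H$, it follows that $\mathrm{Tr}(H-H')(C-C')\le0$. Using $u(C_j-C_j')=r_j-r_j'$ and $\mathrm{Tr}\,VC\ge0$, we obtain
\[
|r-r'|^2\le u\,\mathrm{Tr}\,VC'\le u\sum_{j\ \mathrm{cut}}(C_j'+C_{j+1}').
\]
Equation~(\ref{tr}) also bounds the Hilbert-Schmidt norm of $\ln(H+\Lambda)-\ln(H'+\Lambda)$ by $(|r-r'|+4\sqrt\kappa)/\Lambda$. Now $-\ln H=\pi C-\ln(H+\Lambda)$, so the Cauchy-Schwarz inequality and Eq.~(\ref{mom}) give
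\begin{equation}
\Big\|\sum_{j\in I}(\ln H-\ln H')_{jj}\Big\|_p\le c\sqrt{p\,\kappa\,|I|}.
\label{cut}
\end{equation}
This estimate holds however small the gap may be.

Let $Z_\ell$ be the value of $Z$ for an entire isolated chain of $\ell$ sites. Cutting a chain of $\kappa\ell$ sites into $\kappa$ equal pieces gives $|\overline{Z_{\kappa\ell}}/\kappa\ell-\overline{Z_\ell}/\ell|\le c/\sqrt\ell$. Exchanging the roles of $\kappa$ and $\ell$ shows that $\overline{Z_\ell}/\ell$ is a Cauchy sequence. Call its limit $-v(\overline\alpha)$. Letting $\kappa\to\infty$, and noting that two cuts isolate any interval, we have
\begin{equation}
\big|\overline{Z(I)}+v|I|\big|\le c\sqrt{|I|}.
\label{mean}
\end{equation}

To bound the fluctuations, isolate $I$ and bisect it repeatedly down to single sites. Bisecting an isolated block $B$ changes the total $Z$ by an amount $\Delta_B$ that depends only on the disorder in $B$. By Eq.~(\ref{cut}) and $\|\ln D_j\|_p\le p$, we have $\|\Delta_B\|_p\le cp\sqrt{|B|}$. The single-site terms left at the end obey the same bound.

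The blocks of one generation are independent, and independent centered variables satisfy $\|\sum X_B\|_p^2\le(p-1)\sum\|X_B\|_p^2$ \cite{rio}. Adding the generations gives $\|Z(I)+v|I|\|_p\le cp^{3/2}\sqrt{|I|}\ln(2|I|)$. There are at most $L^2$ intervals, so maximizing over them costs a factor $L^{2/p}$. The choice $p=2\ln L$ yields
\begin{equation}
\overline{X^2}\le c\ln^5L,\qquad X\equiv\max_I\frac{|Z(I)+v|I||}{\sqrt{|I|}} .
\label{X}
\end{equation}

We next locate the critical point as the zero of $v$. Define $\Pi_{ij}=\pi^{-1}\int_0^\Lambda d\omega\,(G_{ij})^2$, and let $\mathbf 1=(1,\dots,1)^T$. Differentiating Eq.~(\ref{sc}) gives $dr=(1+u\Pi)^{-1}d\alpha$. We also have $dZ_\ell=-\sum_jG_{jj}(0)\,dr_j$ and $G_{jj}(0)=\pi(\Pi\mathbf 1)_j+G_{jj}(\Lambda)$. Under a uniform shift of the $\alpha_j$, therefore,
\begin{equation}
\Big|\frac{dZ_\ell}{d\overline\alpha}+\pi\mathbf 1^T(u+\Pi^{-1})^{-1}\mathbf 1\Big|\le\frac\ell\Lambda .
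\label{dZ}
\end{equation}
Put $h_j=r_j+4$. Then $H\le\mathrm{diag}(h_j)$, so $G\ge\mathrm{diag}[(h_j+\omega)^{-1}]$. By the Schur product theorem this matrix inequality survives squaring each element, which gives $0<\Pi^{-1}\le\pi\,\mathrm{diag}(h_j+h_j^2/\Lambda)$. Hence
\[
\sum_j\frac1{u/\pi+h_j+h_j^2/\Lambda}\le\pi\mathbf 1^T(u+\Pi^{-1})^{-1}\mathbf 1\le\frac{\pi\ell}u .
\]
By Eq.~(\ref{mom}), $\|h_j\|_2\le\Lambda/2+O(\sqrt\Lambda)$, so each denominator on the left has mean at most $3\Lambda/4+O(\sqrt\Lambda)$. Jensen's inequality and Eq.~(\ref{dZ}) then show that, for large $\Lambda$, all difference quotients of $v(\overline\alpha)$ lie between $1/(4\Lambda)$ and $\pi/u+1/\Lambda$.

To see that $v$ changes sign, use $\overline{\ln D_j}=-1$ to write
\[
v=1+\lim_{\ell\to\infty}\ell^{-1}\big[\overline{\mathrm{Tr}\ln(H+\Lambda)}-\pi\overline{\mathrm{Tr}\,C}\big].
\]
The first trace contributes between $\ln\Lambda$ and $\ln2\Lambda$. At $\overline\alpha=-\Lambda/4$, the condition $H_{jj}>0$ forces $u\overline{C_j}\ge\Lambda/4-2$, so $v<0$ for large $\Lambda$. At $\overline\alpha=\Lambda/4$ we combine $\sum_jr_jC_j\le\mathrm{Tr}\,HC\le\ell\Lambda/\pi$ with $r_jC_j\ge\overline\alpha C_j-(\alpha_j-\overline\alpha)^2/4u$. This gives $\pi\overline{\mathrm{Tr}\,C}/\ell\le4+\pi\sigma^2/(u\Lambda)$, so $v>0$ for large $\Lambda$. Thus $v$ has a unique zero $\overline\alpha_c$ in this range, and
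\begin{equation}
c\le v/\delta\le c' .
\label{v}
\end{equation}

The upper bound in Eq.~(\ref{gap}) now follows from Eqs.~(\ref{sandwich}), (\ref{X}) and (\ref{v}). If $v\ge L^{-1/2}$, take $K=1/v$. The maximum on the right of Eq.~(\ref{sandwich}) is then at most $X^2/2v$. Otherwise take $K=\sqrt L$, and it is at most $L\max(-v,0)+(X+\frac12)\sqrt L$. Combined with Eq.~(\ref{mean}), the second case gives the sharper result
\begin{equation}
\overline{\ln(1+\Lambda/\Omega)}=|v|L+O(\sqrt L\ln^{5/2}L)\qquad(\delta\le0).
\label{ordgap}
\end{equation}

For the lower bound, take an interval $I$ of $\ell=\min(L,\lfloor\delta^{-2}\rfloor)$ sites. Let $\Phi(\zeta)$ be the mean of $Z(I)$ at a fixed value of the standard Gaussian variable $\zeta=\sum_{j\in I}(\alpha_j-\overline\alpha)/(\sigma\sqrt\ell)$. Because $\Pi\ge0$, the vectors $dr$ and $dr-d\alpha$ are no longer than $d\alpha$. Hence $|dZ(I)|\le(\pi/u+1/\Lambda)\sqrt\ell\,|d\alpha|$, and $|\Phi'|\le c\sqrt\ell$.

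Shifting $\zeta$ by $-a$ lowers $\overline\alpha$ inside $I$ by $a\sigma/\sqrt\ell$. Equation~(\ref{mean}) still applies with the shifted $v$, since $I$ can be isolated by two cuts. For large fixed $a$, Eq.~(\ref{v}) then gives $\overline{\Phi(\zeta-a)}\ge(ca-c')\sqrt\ell$. By the bound on $\Phi'$, we can choose $a$ so that $\Phi(\zeta)\ge\sqrt\ell$ whenever $|\zeta+a|\le1$. This event has a fixed positive probability, and so
\[
\overline{\ln(1+\Lambda/\Omega)}\ge\overline{\max[Z(I),0]}\ge\overline{\max(\Phi,0)}\ge c\sqrt\ell .
\]
This is the required bound unless $-\delta\sqrt L$ is large. In that case Eq.~(\ref{mean}), applied to the whole chain, gives the lower bound $c|\delta|L$. This completes the proof of Eq.~(\ref{gap}).

The gap in turn constrains the order parameter. The largest eigenvalue of $C$ is $\pi^{-1}\ln(1+\Lambda/\Omega)$, so
\begin{equation}
\pi Lm_L^2\le\overline{\ln(1+\Lambda/\Omega)} .
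\label{key}
\end{equation}
With Eqs.~(\ref{gap}) and (\ref{ordgap}), this proves Eq.~(\ref{mcrit}) and the upper bound in Eq.~(\ref{mord}).

For the lower bound, let $U_j>0$ be the normalized lowest mode of $H$, and put $\mu_j=U_j[\pi^{-1}\ln(1+\Lambda/\Omega)]^{1/2}$. As a matrix, $C\ge\mu\mu^T$. Hence $\mu_j^2\le C_j$ and $m_L\ge[\mu]$, where square brackets denote the average over sites and disorder. Equation~(\ref{ordgap}) gives
\begin{equation}
\lim_{L\to\infty}[\mu^2]=|v|/\pi\qquad(\delta<0).
\label{mu2}
\end{equation}
By H\"older's inequality, $[\mu^2]\le[\mu]^{1-s}[\mu^{1+1/s}]^s$ for $0<s<1$, and the last factor is bounded by Eq.~(\ref{mom}). Taking $s=\epsilon/(1+\epsilon)$ completes the proof of Eq.~(\ref{mord}).

The conflict with Ising scaling persists at finite $N$, including the physical case $N=2$ of Eq.~(\ref{S}). Regularize the action by using the kernel $\mathcal K=|\omega|+\omega^2/\Lambda$. Each real component $q_j$ of $\sqrt2\,\Psi_j$ is then a particle of mass $M_0=1/\Lambda$, attached by springs to bath oscillators $x_{ja}$ with masses $M_a$ and frequencies $\omega_a$ \cite{cl}. In this representation $\mathcal K=\omega^2(M_0+\sum_aM_a\theta_a)$, with $\theta_a=\omega_a^2/(\omega_a^2+\omega^2)$.

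Let $\chi(i\omega)$ be the exact uniform susceptibility per site of one sample, and let $\chi_Y$ be the susceptibility per site of $Y=\sum_j(M_0q_j+\sum_aM_ax_{ja})$. Integrating out the oscillators and applying the $f$-sum rule give, respectively,
\[
\chi_Y=\frac{\mathcal K^2}{\omega^4}\chi+\sum_a\frac{M_a(1-\theta_a)}{\omega^2},\qquad \chi_Y\le\frac{M_0+\sum_aM_a}{\omega^2}.
\]
Together they imply $\chi(i\omega)\le1/\mathcal K$ for every bath, and hence in the Ohmic limit. This is an infrared bound of the type known from reflection positivity \cite{fils}. Since also $\chi(i\omega)\le\chi(0)$, splitting the frequency integral at $1/\chi(0)$ gives
\begin{equation}
\pi Lm_L^2=\int_0^\infty d\omega\,\overline{\chi(i\omega)}\le1+\overline{\ln[1+\Lambda\chi(0)]}.
\label{finiteN}
\end{equation}
At an RTFIM critical point the left side would grow as $L^{0.618}$ and the right side as $L^{1/2}$. No value of $N$ can therefore realize both Ising exponents.

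It remains to find the exponents that replace the Ising ones. From here on we use the strong disorder RG, with the usual assumption that it becomes exact as the distributions broaden \cite{fisher,vkh}. At the running scale $\varepsilon=\Lambda e^{-\Gamma}$, a cluster has one slow normalized mode $U_j$, with energy $\varepsilon e^{-b}$ and $b\gg1$. Frequencies below $\varepsilon$ contribute
\begin{equation}
\mu_j^2=U_j^2\,b/\pi
\label{mudef}
\end{equation}
to $C_j$. Thus $\mu_j$ is the slowly fluctuating amplitude on site $j$, and the moment of the cluster is $\mathcal M=\sum_j\mu_j$.

Suppose that a bond of strength $\varepsilon$ joins two clusters with parameters $b_1$ and $b_2$. The $r_j$ on each cluster shift by an amount of order $\varepsilon$, so by Eq.~(\ref{sc}) the $C_j$ are unchanged to this accuracy. Let the $2\times2$ matrix of the slow modes have eigenvalues $\varepsilon e^{-b}$ and $\varepsilon e^{\lambda}$, with lower eigenvector $(\cos\vartheta,\sin\vartheta)$. Its off-diagonal element and the conservation of the $C_j$ require
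\[
(e^\lambda-e^{-b})\sin\vartheta\cos\vartheta=1,\qquad b\cos^2\vartheta-\lambda\sin^2\vartheta=b_1,\qquad b\sin^2\vartheta-\lambda\cos^2\vartheta=b_2 .
\]
When $b_1$ and $b_2$ are of order $\Gamma$, $\lambda$ is of order one. Up to relative corrections of order $1/\Gamma$,
\begin{equation}
b=b_1+b_2,\qquad U=\sqrt{b_1/b}\;U^{(1)}+\sqrt{b_2/b}\;U^{(2)} .
\label{merge}
\end{equation}
The first relation is the usual multiplicative rule for gaps. The square roots change the neighboring bonds only by factors of order one, and site decimations are as in Ref.~\onlinecite{vkh}. The logarithms of the gaps and bonds therefore follow Fisher's flow.

Equations~(\ref{mudef}) and (\ref{merge}) show that every $\mu_j$ is continuous at a merger, so moments add. Between mergers, however, $U$ is fixed while $db/d\Gamma=-1$, and so
\begin{equation}
\frac{d\ln\mu_j}{d\Gamma}=-\frac1{2b}.
\label{decay}
\end{equation}
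This term is absent from Refs.~\onlinecite{hoyos,vkh}, where the moment is identified with the number of sites in the cluster. It would be negligible for $b\gg\Gamma$. At the fixed point $b\sim\Gamma$, and it changes the power of $\Gamma$.

The same equation holds for every $N\ge2$. A rigid cluster $\Psi_j=\mu_j\mathbf n(\tau)$ is a rotor with damping constant $\gamma=\sum_j\mu_j^2$. Eliminating its $N-1$ transverse modes in a frequency shell gives $d\ln\mu_j/d\Gamma=-(N-1)/(4\pi\gamma)$ at large $\gamma$. The nonanalytic $|\omega|$ term receives no further renormalization, so $d\gamma/d\Gamma=-(N-1)/2\pi$, as in the inverse square spin chain \cite{kosterlitz}. The gap opens when $\gamma$ is exhausted, which means $b=2\pi\gamma/(N-1)$. Thus $N$ cancels and Eq.~(\ref{decay}) follows.

At the critical fixed point, $y=b/\Gamma$ has density $e^{-y}$, different clusters and bonds are independent, and each bond is decimated at unit rate in $\ln\Gamma$ \cite{fisher}. Follow the cluster containing a given site. Its $y$ drifts with velocity $-(1+y)$ and jumps upward at rate 2 by an exponentially distributed amount. The cluster is removed when $y$ reaches zero. Let $F_q(y)$ be the probability density that it survives with a given $y$, weighted by $\mu_j^q$. Including Eq.~(\ref{decay}),
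\begin{equation}
\frac{\partial F_q}{\partial\ln\Gamma}=\partial_y[(1+y)F_q]-\Big(2+\frac q{2y}\Big)F_q+2\int_0^ydy'\,e^{y'-y}F_q(y').
\label{flow}
\end{equation}
Substituting $F_q=\Gamma^{-\eta_q}e^{-y}w'(y)$ with $w(0)=0$ gives
\begin{equation}
(1+y)w''-\Big(y+2-\eta_q+\frac q{2y}\Big)w'+2w=0 .
\label{ode}
\end{equation}
The leading solution has $w'>0$ and grows only as a power at large $y$. It determines the moments $[\mu^q]\sim\Gamma^{-\eta_q}$. In the ordered phase the critical flow stops at $\Gamma\sim1/|\delta|$, leaving $[\mu^q]\sim|\delta|^{\eta_q}$.

Two cases are elementary. For $q=0$, $w=y^2+(\sqrt5-1)y$ and $\eta_0=2-\phi_I$, so the golden mean still counts the sites in a cluster. For $q=2$, $w=y^2$ and $\eta_2=1$. This reproduces the exponent in the exact result (\ref{mu2}), which was derived without the RG. Omitting Eq.~(\ref{decay}) would give $\eta_2\simeq0.382$ and fail this test.

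The order parameter corresponds to $q=1$. With $z=y/(1+y)$ and $w=(1+y)^2g(z)$, Eq.~(\ref{ode}) becomes
\begin{equation}
z(1-z)^2g''+\big[\eta_1z(1-z)-z^2-\tfrac12(1-z)^2\big]g'+(2\eta_1z+z-1)g=0 .
\label{g}
\end{equation}
The flow (\ref{flow}) preserves positivity. Hence $\eta_1$ lies between the extreme values of the local decay rate $-\partial\ln F_1/\partial\ln\Gamma$ of a positive trial function. This rate is found by solving Eq.~(\ref{g}) for $\eta_1$ at each $z$. For $g=z^{3/2}(1-z/30)$ it equals $(65+18z+2z^2)/(90+25z+z^2)$, whose range on $0\le z\le1$ gives
\begin{equation}
0.72<\eta_1<0.733 .
\end{equation}

More digits follow from the expansion $g=\sum_{n\ge0}a_nz^{n+3/2}$, of the type introduced by Jaff\'e \cite{jaffe}. Equation~(\ref{g}) gives a three-term recursion, which in terms of $\rho_n=a_n/a_{n-1}$ reads
\begin{equation}
\eta_1=\frac{2-5\rho_1}3,\qquad
\rho_n=\frac{(n-\frac32)(n-\eta_1)}{(n+1)(2n+1)-(n+\frac32)\eta_1-(n+1)(n+\frac52)\rho_{n+1}} .
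\end{equation}
Up to powers of $n$, the two solutions behave as $a_n\sim e^{\pm2\sqrt n}$. The condition at large $y$ selects the decaying one, so $\rho_1$ is the corresponding continued fraction. For $n\ge4$ the recursion is an increasing map of $[0,1]$ into itself, so the choices $\rho_9=0$ and $\rho_9=1$ bracket the result. Both give $\rho_2\simeq0.064$, $\rho_1\simeq-0.0365$ and $\eta_1\simeq0.7275$.

Two sites a distance $x$ apart are appreciably correlated only if both survive to $\Gamma\sim\sqrt x$ and join one cluster. Their correlation is then of the order of the product of their amplitudes. Similarly, a field $h$ conjugate to $\Psi$ polarizes the clusters that survive to $\Gamma=|\ln h|$. At criticality the average correlations therefore decay as $x^{-\eta_1}$, and $m(h)\sim|\ln h|^{-\eta_1}$.

Finally, consider the ratio $R(\omega)=\mathrm{Im}\,\overline\chi/\mathrm{Im}\,\overline{\chi_{\rm loc}}\sim|\ln\omega|^\phi$ of the uniform and local dynamic susceptibilities, from which $\phi$ was extracted in Ref.~\onlinecite{dmrms}. A mode of energy $E$ enters both with weight $\omega/(\omega^2+E^2)$, and enters the numerator with the extra factor $(\sum_jU_j)^2$. Thus $R$ is the mean of $(\sum_jU_j)^2$ over the clusters that survive at $\varepsilon=\omega$.

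These clusters have density $\Gamma^{-2}$. On average, then, $\mathcal M\sim\Gamma^{2-\eta_1}$ and $\sum_jU_j=\mathcal M\sqrt{\pi/b}\sim\Gamma^{3/2-\eta_1}$. When Eq.~(\ref{merge}) is summed over sites and squared, the diagonal terms form a weighted average and produce no growth. The growth comes from the cross term, which factorizes, so the mean square scales as the square of the mean. We arrive at
\begin{equation}
\beta=\eta=\eta_1\simeq0.7275,\qquad \phi=3-2\eta_1\simeq1.545,\qquad \mathcal M\sim\Gamma^{1.273}.
\label{exps}
\end{equation}
The number of sites in a cluster, its moment and the ratio $R$ were previously all assigned the exponent $\phi_I$. They have three different exponents.

Most existing numerical evidence is compatible with this result. The estimate $\phi=1.6(2)$ of Ref.~\onlinecite{dmrms} cannot separate $1.545$ from $1.618$. The exponents measured for the disordered chain in Ref.~\onlinecite{ibrahim} depend only on $\nu$ and $\psi$. We do disagree with Ref.~\onlinecite{nozadze}, where a fit of $m(h)$ gave a moment exponent of $1.61(2)$, against our $1.273$. That fit covers a factor of 20 in $h$, over which the logarithm varies little, and we regard its result as an effective exponent.

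In summary, the large-$N$ theory of the disordered SMT has activated scaling with $\psi=1/2$ and finite size exponent $\nu=2$, but its order parameter does not have Ising exponents. These statements, and the exclusion (\ref{finiteN}) of RTFIM scaling at finite $N$, are independent of the RG. The values in Eq.~(\ref{exps}) rest on the strong disorder RG and have not been proved for the microscopic model. They satisfy the proved bounds, and the same flow equation reproduces the exact exponent in Eq.~(\ref{mu2}).

The decay of moments should matter beyond nanowires. Equation~(\ref{decay}) is a property of a single cluster, and $b\sim\Gamma$ also at the infinite randomness fixed points in two and three dimensions. We therefore expect non-Ising order parameter exponents in superconducting films and at the onset of density wave order in metals. The randomly layered Heisenberg magnet has also been assigned to the RTFIM class \cite{mohan}. There the flow of the two-dimensional O(3) model \cite{polyakov} makes the local amplitude proportional to $b$ between mergers. This is the case $q=2$ of Eq.~(\ref{ode}), and suggests $\beta=1$.

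\end{document}
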